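\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4-2}

\newcommand{\pa}{\partial}
\newcommand{\Hd}{H_{\rm dS}}
\newcommand{\head}[1]{\vspace{2mm}\noindent{\bf #1}\ }

\begin{document}

\title{Fixing the Cutoff Scale of FLRW Cosmology in Asymptotically Safe Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which identifications of the momentum cutoff $k$ give the quantum improved
Friedmann--Lema\^{\i}tre--Robertson--Walker universe a classical late-time limit. The answer is a necessary and
sufficient integral condition. For positive cosmological constant, the recently proposed choices with $k\to0$ satisfy
it, but cannot be realized on a trajectory issuing from the ultraviolet fixed point. On such a trajectory we find
that $k=\xi H$ is viable if and only if the flow stops where $d\Lambda/dk=0$. This fixes $\xi$. For the
Einstein--Hilbert flow with the optimized cutoff, we prove that every pair of late-time couplings with
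$0<G_0\Lambda_0<0.27$ selects exactly one trajectory and one $\xi$, with $\xi\approx3.349$ for small $G_0\Lambda_0$.
The selected trajectory is automatically asymptotically safe. The universe has positive matter density throughout,
begins with power-law inflation ($a\propto t^{1.80}$ for radiation and small $G_0\Lambda_0$), and follows the classical
solution within an explicit error of order $G_0H^2$.
\end{abstract}

\maketitle

\section{Introduction}

A quantum theory of gravity should describe the Planck era and the present universe within one cosmological model.
Asymptotic safety offers a way to do so, because a nontrivial fixed point controls the ultraviolet (UV) and the
renormalization group connects it to low energies~\cite{Reuter,Souma,Eichhorn}. The connection is made by the
functional renormalization group (FRG) equation for the effective average action $\Gamma_k$~\cite{Wetterich,Reuter}.
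In the Einstein--Hilbert truncation,
\begin{equation}
\Gamma_k=\frac1{16\pi G(k)}\int d^4x\sqrt{-g}\,\big(R-2\Lambda(k)\big),
\end{equation}
it reduces to a flow for the dimensionless couplings $g=k^2G$ and $\lambda=\Lambda/k^2$. Among the trajectories
issuing from the fixed point, the separatrix (Type IIa) reaches $k=0$ with vanishing $\Lambda$, while those of
Type IIIa have positive $\Lambda$ and meet a singularity at finite $k$~\cite{RS02,CPR}.

To use the flow in cosmology, one inserts $G(k)$ and $\Lambda(k)$ in the Einstein equation and identifies $k$ with
a physical scale. If matter is required to be separately conserved, this consistency condition determines
$k(t)$~\cite{BR02,RS05,NS}. Reuter and Saueressig found in that setting that Type IIIa cosmologies end on the line
$\pa_k\Lambda=0$, their $\Omega$-line, where the matter density vanishes~\cite{RS05}. If only the total source is
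conserved, which is the modified continuity equation used here, the identification is left open. Bonanno and Reuter
took $k=\xi H$, with $H$ the Hubble parameter and $\xi$ a free constant. They constructed complete cosmologies
numerically, with an initial power law whose exponent depends on $\xi$~\cite{BR07}. Cosmological fixed points at which
$k$ freezes were also discussed in~\cite{HLR}.

More recent work uses the late universe to restrict the identification. Mandal, Gangopadhyay and Lahiri tested three
choices by their entropy production~\cite{MGL}. Chen, Mandal and Ohta~\cite{CMO} asked that the classical solution be
recovered. They derived the small-$k$ expansions $G=G_0+\mathcal O(k^2)$ and
\begin{equation}
\Lambda(k)=\begin{cases}\nu G_0k^4+\mathcal O(k^6), & \Lambda_0=0,\\
\Lambda_0-\mu G_0\Lambda_0k^2+\mathcal O(k^4), & \Lambda_0>0,\end{cases}
\label{IR}
\end{equation}
with $\mu,\nu>0$. For $\Lambda_0=0$ they accepted $k\propto H^\beta$ with $\beta\ge1/2$. For $\Lambda_0>0$ they rejected
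both $k\propto H$ and $k\propto1/t$, and proposed a particular inverse power of the scale factor. The analysis has been
extended to Bianchi-I universes~\cite{CIMO,CFMO}, again on the basis of the small-$k$ series. These studies test
candidates one at a time, leave $\xi$ undetermined, and do not reach the fixed point.

In this paper we turn the requirement of~\cite{CMO} into an exact criterion and apply it to the full flow. The
criterion gives sharp thresholds for the identifications with $k\to0$. Our main finding concerns $\Lambda_0>0$ on the
side of the singularity that contains the UV fixed point. There the Hubble identification is viable, but for only one
value of $\xi$: the end point $\lambda=3/\xi^2$ of~\cite{BR07} must lie on the line $\pa_k\Lambda=0$ of~\cite{RS05}.
For the optimized cutoff we then prove that the trajectory through this end point reaches the fixed point, and that the
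cosmology exists all along it. A condition imposed at late times thus determines the early power law. No expansion in
$G_0k^2$ and no numerical integration enter this result.

The plan of the paper is the following. Section~\ref{field} gives the field equation and the criterion.
Section~\ref{zero} treats $\Lambda_0=0$. In sect.~\ref{pos} we turn to $\Lambda_0>0$. After the classical solution in
subsect.~\ref{poscl}, we treat cutoffs that tend to zero in subsect.~\ref{vanish}, fix $\xi$ in subsect.~\ref{hubble},
construct the complete cosmology in subsect.~\ref{complete}, and allow anisotropy and curvature in
subsect.~\ref{bianchi}. We conclude in sect.~\ref{concl}. The properties of the flow that we use are proved in
appendix~\ref{app}.

\section{The Improved Field Equation}
\label{field}

We consider the equation
\begin{equation}
R_{\mu\nu}-\frac12Rg_{\mu\nu}=-\Lambda(k)g_{\mu\nu}+8\pi G(k)T_{\mu\nu}
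\label{EE}
\end{equation}
for a spatially flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) metric with scale factor $a(t)$, and a perfect
fluid with $p=w\rho$ and constant $w>-1$. With only the total right-hand side conserved, it becomes~\cite{BR07,CMO}
\begin{equation}
\dot H=-\alpha\Big(H^2-\frac\Lambda3\Big),\qquad 8\pi G\rho=3H^2-\Lambda,\qquad \alpha\equiv\frac32(1+w).
\label{FE}
\end{equation}
By a late-time solution we mean one that exists for all large $t$, with $H>0$, $a\to\infty$ and continuous $k(t)$,
and whose couplings have limits $G_0>0$ and $\Lambda_0\ge0$. We do not assume that $k\to0$. Put $N=\ln a$ and
\begin{equation}
Z=3H^2-\Lambda_0,\qquad \delta=\Lambda-\Lambda_0,\qquad m=a^{2\alpha}Z,\qquad
M=8\pi G\rho\,a^{2\alpha}=m-a^{2\alpha}\delta .
\label{defs}
\end{equation}
Classically $m=M$ is a positive constant. There are accordingly two ways to ask for a classical limit.

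\head{(i) Viability}
The function $m$ tends to a limit $m_\infty$ with $0<m_\infty<\infty$. The expansion rate then reproduces the classical
one, including the matter term. This is our precise form of the requirement of~\cite{CMO}.

\head{(ii) Strong viability}
The function $a^{2\alpha}\rho$ tends to a positive finite limit. For dust this is the comoving mass. For radiation the
condition says that the comoving entropy, proportional to $a^3\rho^{3/4}$, settles to a nonzero constant, as in the
test of~\cite{MGL}.

\vspace{2mm}
We call an identification (strongly) viable if it admits a (strongly) viable solution.

Since $dZ/dN=6\dot H$, Eq.~\eqref{FE} gives, whatever the identification,
\begin{equation}
\frac{dZ}{dN}=-2\alpha(Z-\delta),\qquad \frac{dm}{dN}=2\alpha\,a^{2\alpha}\delta .
\label{master}
\end{equation}
The same integrating factor was used for power-law sources in~\cite{CIMO}. The first equation may also be written
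$dZ/dN=-2\alpha e^{-2\alpha N}M$. If (ii) holds, then $Z=8\pi G\rho+\delta\to0$, and integration from infinity gives
\begin{equation}
m(N)=2\alpha\int_0^\infty e^{-2\alpha N'}M(N+N')\,dN' .
\label{average}
\end{equation}
Hence $m$ and $M$ have the same limit, and (ii) implies (i). Together with \eqref{defs} and \eqref{master}, this
proves the following criterion.

\head{Result 1.}
{\it A late-time solution is viable if and only if the integral in
\begin{equation}
m_\infty=m(N_1)+2\alpha\int_{N_1}^\infty a^{2\alpha}\,\big[\Lambda(k)-\Lambda_0\big]\,dN
\label{crit}
\end{equation}
converges and $m_\infty>0$. It is strongly viable if and only if, in addition, $a^{2\alpha}\delta\to0$.}

\vspace{2mm}
We shall use two consequences. First, on a viable solution $m(j+1)-m(j)\to0$. The mean value theorem gives
$N_j\in(j,j+1)$ at which $dm/dN\to0$. Since $d\ln m/dN=2\alpha\delta/Z$,
\begin{equation}
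\delta/Z\to0\quad\text{along a sequence } N_j\to\infty .
\label{seq}
\end{equation}
Second, suppose the identification makes $\delta$ a function of $Z$, with $\delta=\gamma Z+\mathcal O(Z^2)$ and
$\gamma<1$. Then $d\ln Z/dN=-2\alpha(1-\gamma)+\mathcal O(Z)$. Any solution starting at small $Z>0$ decays
exponentially in $N$, so the remainder is integrable and
\begin{equation}
Z,\ \rho\ \propto\ a^{-2\alpha(1-\gamma)}\,[1+o(1)] .
\label{anom}
\end{equation}
These solutions are all strongly viable if $\gamma=0$, and none is viable if $\gamma\neq0$.

For a cutoff prescribed as a function of $t$, it is convenient to use $u=a^\alpha$. Equation~\eqref{FE} is then linear:
\begin{equation}
\ddot u=(\kappa^2+q)u,\qquad \kappa=\alpha\sqrt{\Lambda_0/3},\qquad q=\frac{\alpha^2}3\delta,\qquad
m=\frac3{\alpha^2}\,(\dot u^2-\kappa^2u^2).
\label{lin}
\end{equation}
We recall two standard facts about it (\cite{Hartman}, Chap.~XI, Sec.~9). If $\kappa=0$ and
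$\int^\infty t|q|\,dt<\infty$, there is a solution with $\dot u\to1$. If $\kappa>0$ and $\int^\infty|q|\,dt<\infty$,
there are solutions with $e^{\mp\kappa t}u_\pm\to1$ and $e^{\mp\kappa t}\dot u_\pm\to\pm\kappa$.

\section{FLRW Cosmology for $\Lambda_0=0$}
\label{zero}

\subsection{Classical solution}

Up to a shift of time, the classical solution is $H=1/(\alpha t)$, $a\propto t^{1/\alpha}$. By~\eqref{lin}, viability
means that $\dot u$ has a positive limit, so every viable solution has this asymptotic form.

\subsection{The identifications with vanishing cutoff}

On the separatrix $\delta\simeq\nu G_0k^4$ has a fixed sign as $k\to0$. For $k=k(a)$, the integral in~\eqref{crit}
therefore converges exactly when $\int^\infty a^{2\alpha-1}k^4da$ does. In that case
$m=m_\infty-2\alpha\int_N^\infty a^{2\alpha}\delta\,dN$ defines a viable solution for every $m_\infty>0$.

For $k=k(t)$, a viable solution has $a^{2\alpha}dN\simeq{\rm const}\times t\,dt$, so $\int^\infty tk^4dt<\infty$ is
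necessary. It is also sufficient, by the first fact quoted below~\eqref{lin}. The viable cutoffs are thus precisely
those with
\begin{equation}
\int^\infty a^{2\alpha-1}k(a)^4\,da<\infty,\qquad\text{respectively}\qquad\int^\infty t\,k(t)^4\,dt<\infty .
\label{thr0}
\end{equation}
For example, $k\propto a^{-r}$ is viable if and only if $r>\alpha/2$.

\subsection{The identification with the Hubble parameter}
\label{zeroH}

For $k\propto H^\beta$ with $\beta>0$ we have $\delta\propto Z^{2\beta}$ at leading order, and~\eqref{seq} requires
$\beta>1/2$. Conversely, for $\beta>1/2$ the argument leading to~\eqref{anom} applies with $\gamma=0$ and the remainder
$\mathcal O(Z^{2\beta-1})$, and gives strong viability. The borderline $\beta=1/2$, accepted in~\cite{CMO} because it
gives a power law, changes the exponent and is not viable in the present sense. The choice $k=\xi H$ is strongly viable
for every $\xi$, so this branch alone does not fix $\xi$.

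\section{FLRW Cosmology for $\Lambda_0>0$}
\label{pos}

\subsection{Classical solution}
\label{poscl}

Let $\Hd=\sqrt{\Lambda_0/3}$. The classical solution with positive density is
\begin{equation}
H=\Hd\coth(\alpha\Hd t)=\Hd\big(1+2e^{-2\alpha\Hd t}+\cdots\big).
\label{coth}
\end{equation}
On a viable solution, $H-\Hd=Z/[3(H+\Hd)]$ decays exponentially. Hence $a\simeq a_0e^{\Hd t}$, and both terms
displayed in~\eqref{coth} are reproduced after a shift of time.

\subsection{The identifications with vanishing cutoff}
\label{vanish}

Let us first take the second expansion in~\eqref{IR} as given, so that $\delta\simeq-\mu G_0\Lambda_0k^2$. We claim that
the viable cutoffs are precisely those with
\begin{equation}
\int^\infty a^{2\alpha-1}k(a)^2\,da<\infty,\qquad\text{respectively}\qquad
\int^\infty e^{2\alpha\Hd t}\,k(t)^2\,dt<\infty .
\label{thr1}
\end{equation}
The first condition, and the necessity of the second, follow as for~\eqref{thr0}. If the second condition holds, the
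solutions $u_\pm$ exist, and the function $m$ belonging to $u_+$ has a finite limit $m_+$ by~\eqref{master}. For
$u=u_+-cu_-$, Eq.~\eqref{lin} gives $m\to m_++4c\Lambda_0$, which is positive for large $c$. This proves the claim.

In particular, $k\propto a^{-r}$ is viable if and only if $r>\alpha$, and no inverse power of $t$ is viable. The choice
$r=2\alpha$ of~\cite{CMO} is one point of this range.

The two different choices made in~\cite{CMO} for the two branches follow from the single formula $k=-\xi\dot H/H$.
Indeed, with~\eqref{FE} it gives
\begin{equation}
H=\frac{k}{2\alpha\xi}+\sqrt{\frac{k^2}{4\alpha^2\xi^2}+\frac{\Lambda(k)}3}\,,
\end{equation}
which is increasing for small $k$. To leading order $Z\propto k^2$ if $\Lambda_0=0$, and $Z\propto k$ if $\Lambda_0>0$.
In both cases $\delta=\mathcal O(Z^2)$. By~\eqref{anom} the identification is strongly viable, with
$k\propto a^{-\alpha}$ and $k\propto a^{-2\alpha}$ respectively.

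There is, however, an obstacle to any identification with $k\to0$. The UV fixed point lies in the domain
\begin{equation}
\mathcal D=\{\,g>0,\ \ \lambda<1/2,\ \ 1-gB_2(\lambda)>0\,\},
\end{equation}
where $B_2$ is defined in~\eqref{AB}. A trajectory can leave $\mathcal D$ only through a singularity of the beta
functions. Inside $\mathcal D$ we have $k^2>2\Lambda(k)$, so $\Lambda\to\Lambda_0>0$ forces
$\liminf k^2\ge2\Lambda_0$. The limited range of the Type IIIa trajectories was noted in~\cite{CMO}. It means that the
second expansion in~\eqref{IR}, for which $\lambda\to+\infty$, describes the far side of the singularity. To stay
connected to the fixed point, the cutoff must remain nonzero.

\subsection{The identification with the Hubble parameter}
\label{hubble}

The curvature of the flat FLRW metric is built from $H$ and $\dot H$. The general identification made from these
quantities, without an external scale, is
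\begin{equation}
k=Hf(\epsilon),\qquad \epsilon=-\dot H/H^2 .
\label{gen}
\end{equation}
We take $f$ twice continuously differentiable near $0$, and put $\xi=f(0)$ and $b=f'(0)/f(0)$. The Hubble
identification is $f\equiv\xi$. On a viable solution $\epsilon=\alpha(Z-\delta)/3H^2\to0$, so the previous subsection
requires $\xi>0$, and
\begin{equation}
k\to k_0=\xi\Hd,\qquad \lambda\to\lambda_0=\frac3{\xi^2},\qquad g\to g_0=\frac{G_0\Lambda_0}{\lambda_0}.
\label{end}
\end{equation}
Expanding~\eqref{gen} about this limit gives
\begin{equation}
\frac{k-k_0}{k_0}=\frac{(1+2\alpha b)Z-2\alpha b\,\delta}{2\Lambda_0}+\mathcal O(Z^2+\delta^2).
\end{equation}
Assume $1+2\alpha b\ne0$. This always holds for $k=\xi H$, and for any other $f$ it fails for at most one value of
$w$. Along the sequence~\eqref{seq}, the ratio $(k-k_0)/Z$ has a nonzero limit, and therefore
\begin{equation}
\frac{\Lambda(k)-\Lambda_0}{k-k_0}\to0 .
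\label{quot}
\end{equation}
If the end point~\eqref{end} lies in $\mathcal D$, this says that $\Lambda'(k_0)=0$.

Conversely, let $\Lambda'(k_0)=0$ and $\xi^2=3/\lambda(k_0)$. The cutoff solves
$k=Hf\big(\alpha[1-\Lambda(k)/3H^2]\big)$, whose right-hand side has zero $k$-derivative at $(k_0,\Hd)$. The implicit
function theorem gives $k-k_0=\mathcal O(Z)$, whence $\delta=\mathcal O(Z^2)$ and~\eqref{anom} applies with $\gamma=0$.
We have obtained the following, for any regulator.

\head{Result 2.}
{\it Let $1+2\alpha b\ne0$, and let $k_0$ be a scale at which the trajectory lies in $\mathcal D$ and $\Lambda>0$. The
identification~\eqref{gen} admits a viable solution with $k\to k_0$ if and only if
\begin{equation}
\Lambda'(k_0)=0,\qquad \xi^2=\frac3{\lambda(k_0)} .
\label{stat}
\end{equation}
It is then strongly viable, for every $w>-1$.}

\vspace{2mm}
For $k=\xi H$ and an attracting end point with $\Lambda'(k_0)\ne0$, we get~\eqref{anom} with
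$\gamma=k_0\Lambda'(k_0)/2\Lambda_0\neq0$. This is the anomalous dilution familiar from running vacuum
models~\cite{BPS}, and the comoving mass or entropy drifts to zero or infinity. Condition~\eqref{stat} resembles the
principle of minimal sensitivity~\cite{Stevenson}, a version of which has been imposed on the effective action as a
scale setting~\cite{KRC}. Here it follows from the classical limit.

We now solve~\eqref{stat} for the optimized cutoff~\cite{Litim}. In the variables
\begin{equation}
x=1-2\lambda,\qquad y=\frac g{12\pi},
\end{equation}
the domain $\mathcal D$ is $\{x>0,\ y>0,\ D>0\}$, and the flow equation~\eqref{flow} gives
\begin{equation}
k\pa_k\Lambda=\frac{2k^2yS}{D},\qquad D=x^2-(6-5x)y,\qquad S=Q(x)+(10x+97)y,\qquad Q=7x^3-24x^2+29x-9 .
\label{SD}
\end{equation}
The derivative $Q'=21x^2-48x+29$ has negative discriminant. So $Q$ is increasing and has one real zero $x_s$, which
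lies in $(0.465,0.466)$. The stationary line $S=0$, $y>0$, is
\begin{equation}
y=y_s(x)\equiv-\frac{Q(x)}{10x+97},\qquad x<x_s .
\label{line}
\end{equation}
On it,
\begin{equation}
(10x+97)D=W(x)\equiv-35x^4+172x^3-192x^2+219x-54 .
\end{equation}
We have $W'=x^2(516-140x)+(219-384x)>0$ on $[0,1/2]$, and $W(0.30)<0<W(0.31)$. Thus $W$ has a single zero
$x_c\approx0.3084$ there, and the part of~\eqref{line} inside $\mathcal D$ is $x_c<x<x_s$. Along this part,
\begin{equation}
G\Lambda=g\lambda=6\pi(1-x)\,y_s(x)
\label{tau}
\end{equation}
is a product of positive decreasing functions. It falls from $\tau_c\approx0.278$ at $x_c$ to $0$ at $x_s$. So
$G_0\Lambda_0\in(0,\tau_c)$ determines the end point $(x_0,y_0)$. This fixes $\xi$, the scale
$k_0^2=\Lambda_0/\lambda_0$, and hence the trajectory.

It remains to exclude an end point on the boundary of $\mathcal D$. Since $g_0>0$, such a point has $D=0$. If $S\ne0$
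there, $\Lambda'$ diverges. If $S=0$ there, the vector field~\eqref{XY} has $X=0$ and $Y\ne0$. The trajectory then
arrives vertically, and l'H\^opital's rule gives $S/D\to-(10x+97)/(6-5x)\ne0$. In both cases $\Lambda'$ has a nonzero,
possibly infinite, limit. By the mean value theorem this contradicts~\eqref{quot}.

\head{Result 3.}
{\it For the optimized cutoff and given $G_0,\Lambda_0>0$ with $G_0\Lambda_0<\tau_c$, there is exactly one pair,
consisting of a trajectory in $\mathcal D$ and a constant $\xi$, for which $k=\xi H$ is viable with these late-time
couplings. The pair is independent of $w$. For $G_0\Lambda_0\ge\tau_c$ there is none. As $G_0\Lambda_0\to0$, the end
point tends to $\lambda_s=(1-x_s)/2$, where
\begin{equation}
56\lambda_s^3+12\lambda_s^2+4\lambda_s-3=0,\qquad \lambda_s\approx0.2675,\qquad
\xi\to\sqrt{3/\lambda_s}\approx3.349 .
\label{xi}
\end{equation}
The same trajectory and the same $f(0)=\xi$ are forced for every identification~\eqref{gen} with $1+2\alpha b\ne0$.}

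\vspace{2mm}
The stationary line is not an accident of this regulator. In appendix~\ref{appgen} we show that at weak coupling it
exists, and is unique away from $\lambda=1/2$, for a general class of monotone cutoff functions.

Note also that $W<0$ for $x\le0$. So there is no stationary point with $\lambda>1/2$ and $D>0$, which is where the
second expansion in~\eqref{IR} lives. The rejection of $k\propto H$ in~\cite{CMO} is thus correct on that branch, while
the conclusion is reversed in $\mathcal D$.

\subsection{From the fixed point to late time}
\label{complete}

So far only the end point has been used. It is not obvious that the selected trajectory reaches the UV fixed point.
Nor is it obvious that its spiral around that point stays below $\lambda_0$, as positive $\rho$ requires. Both are
proved in appendix~\ref{appopt}: the trajectory exists for all $k>k_0$, and
\begin{equation}
0<\lambda(k)<\lambda_0,\qquad (g,\lambda)=(g_*,\lambda_*)+\mathcal O(k^{-\theta})\quad(k\to\infty)
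\label{F1}
\end{equation}
for some $\theta>0$, with $g_*\approx0.707$ and $\lambda_*\approx0.193$. For $G_0\Lambda_0\le10^{-2}$ we also show there
that, for all $k>k_0$,
\begin{equation}
0<\frac{k\pa_k\Lambda}{k^2(\lambda_0-\lambda)}\le67\,g,\qquad 0<-k\pa_k\ln G\le8\,g .
\label{F2}
\end{equation}

With $k=\xi H$ and $\xi^2=3/\lambda_0$, Eq.~\eqref{FE} reads
\begin{equation}
\frac d{dt}\frac1H=\alpha\Big(1-\frac{\lambda(k)}{\lambda_0}\Big),\qquad 8\pi G\rho=k^2\big[\lambda_0-\lambda(k)\big].
\label{auto}
\end{equation}
By~\eqref{F1}, both right-hand sides are positive for all $H>\Hd$. There is therefore a single solution in this range,
up to a shift of time and a rescaling of $a$. On it $H$ decreases strictly from $\infty$ to $\Hd$, and it is the viable
solution of Result~2.

As $H\to\infty$, the right-hand side of the first equation tends to a positive constant. So $1/H$ vanishes at a finite
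time, which we call $t=0$. The estimate in~\eqref{F1} gives $H=(n/t)[1+\mathcal O(t^\theta)]$, and thus
\begin{equation}
a\propto t^{\,n}\,[1+\mathcal O(t^\theta)],\qquad n=\frac1{\alpha(1-\Omega_*)},\qquad
\Omega_*=\frac{\lambda_*}{\lambda_0}.
\label{infl}
\end{equation}
This is the power law of~\cite{BR07}, where the vacuum energy fraction $\Omega_*$ was a free parameter. It is now
determined. Since $\lambda_*>0.19$ and $\lambda_0<0.35$, we always have $\Omega_*>1/2$. Hence $n>1$ for $w\le1/3$: the
expansion accelerates, and $\int_0dt/a$ diverges, so there is no particle horizon.

Next we bound the deviation from classical cosmology. From \eqref{defs} and \eqref{master},
$dM=-a^{2\alpha}d\Lambda$, so that
\begin{equation}
\frac{d\ln M}{d\ln k}=-\frac{k\pa_k\Lambda}{k^2(\lambda_0-\lambda)} .
\end{equation}
Since $G$ decreases with $k$, we have $g\le G_0k^2$. Integrating~\eqref{F2} from $k_0$ gives
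\begin{equation}
0\le\ln\frac{m_\infty}M\le\frac{67}2\,G_0(k^2-k_0^2),\qquad 0\le\ln\frac{G_0}G\le4\,G_0(k^2-k_0^2).
\end{equation}
Moreover $M$ increases with time, so~\eqref{average} gives $M\le m\le m_\infty$. Using $\xi^2<3/\lambda_s<11.3$, we
arrive at the following.

\head{Result 4.}
{\it The trajectory selected in Result~3 tends to the UV fixed point. Its viable cosmology is unique up to a shift of
time and a rescaling of $a$. It exists for $0<t<\infty$, has $\rho>0$, never meets a singularity of the beta
functions, and starts with the power law~\eqref{infl}. For $G_0\Lambda_0\to0$,
\begin{equation}
\Omega_*\approx0.722,\qquad n\approx1.80\ \ (w=1/3),\qquad n\approx2.40\ \ (w=0).
\end{equation}
If $G_0\Lambda_0\le10^{-2}$, then at all times, with $\Delta=400\,G_0(H^2-\Hd^2)$,
\begin{equation}
e^{-\Delta}\le\frac{3H^2-\Lambda_0}{m_\infty a^{-2\alpha}}\le1,\qquad
e^{-\Delta}\le\frac{8\pi G_0\rho}{m_\infty a^{-2\alpha}}\le e^{\Delta} .
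\label{bound}
\end{equation}}

The constant $400$ is not optimal. The bound shows that, for small $G_0\Lambda_0$, inflation gives way to the classical
evolution once $H$ is well below the Planck mass.

The case $\Lambda_0=0$ fits into the same picture. The appendix shows that the separatrix tends to the UV fixed point
with $\lambda<1/4<\lambda_s$ throughout. So \eqref{auto} and \eqref{infl} apply to it with the limiting
value~\eqref{xi} of $\xi$, and the solution is strongly viable by subsect.~\ref{zeroH}.

\subsection{Anisotropy and spatial curvature}
\label{bianchi}

Consider a spatially homogeneous universe whose fluid velocity $U^\mu$ is normal to the slices. Let $a$ and $H$ be the
mean scale factor and expansion rate, $\sigma^2=\sigma_{\mu\nu}\sigma^{\mu\nu}/2$ the shear scalar, and ${}^{(3)}\!R$
the spatial curvature. We extend the identification by
\begin{equation}
k=\xi\mathcal H,\qquad
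3\mathcal H^2\equiv\Big(R_{\mu\nu}-\frac12Rg_{\mu\nu}\Big)U^\mu U^\nu=3H^2-\sigma^2+\frac12{}^{(3)}\!R .
\label{calH}
\end{equation}
Equation~\eqref{EE} gives $3\mathcal H^2=8\pi G\rho+\Lambda$, and its divergence gives~\eqref{master} with
$Z=3\mathcal H^2-\Lambda_0$. Hence $k$, $G$, $\Lambda$ and $\rho$ are the same functions of $a$ as in the flat case. In
any such model with $a\to\infty$, Result~3 and the bound~\eqref{bound} hold with $\mathcal H$ in place of $H$, and with
the same $\xi$.

For Bianchi types I--VIII and $w>-1/3$, Wald's argument~\cite{Wald} supplies the unlimited expansion. Take $H>0$ and
$\mathcal H>\Hd$ initially. Since ${}^{(3)}\!R\le0$, we have $H\ge\mathcal H>\Hd$ and $\sigma^2\le3H^2$ from then on.
The Raychaudhuri equation is
\begin{equation}
3\dot H=-(3H^2-\Lambda_0)-2\sigma^2-\Big[\frac{1+3w}2(Z-\delta)-\delta\Big].
\end{equation}
It gives $\dot H\le\Lambda/3<\mathcal H^2$, and $\mathcal H$ decreases. The extrinsic curvature is thus bounded on
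finite time intervals, so the solution exists for all later times and $a\to\infty$. Since $\delta=\mathcal O(Z^2)$, the
square bracket is eventually positive, and then $d(3H^2-\Lambda_0)/dN\le-2(3H^2-\Lambda_0)$. By~\eqref{calH},
$H-\Hd$, $\sigma^2$ and ${}^{(3)}\!R$ are all $\mathcal O(a^{-2})$. The isotropization found for type I with a vanishing
cutoff in~\cite{CIMO} therefore holds for all these types on the asymptotically safe trajectory.

\section{Summary and Conclusions}
\label{concl}

We have studied which cutoff identifications give quantum improved cosmology a classical late-time limit when the
modified continuity equation is used. The question reduces to the integral~\eqref{crit}. For cutoffs that tend to zero
it gives the sharp conditions \eqref{thr0} and \eqref{thr1}, which contain the choices $k\propto1/t$ and
$k\propto a^{-2\alpha}$ made in~\cite{CMO} for the two branches.

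For $\Lambda_0>0$, a cutoff that tends to zero takes the flow through its singularity. The Hubble identification avoids
this, and it is viable exactly when the flow stops at a stationary point of $\Lambda(k)$. For the optimized cutoff, the
late-time values $G_0$ and $\Lambda_0$ then determine $\xi$, the trajectory and, for given $w$, the whole history.
Asymptotic safety of the trajectory and initial power-law inflation follow without being assumed.

These conclusions are subject to several limits. They concern the pure-gravity Einstein--Hilbert flow, improved at the
level of the field equation, and the numerical values of $\xi$ and $\Omega_*$ depend on the regulator and the gauge.
Results~1 and~2 hold for any regulator, but we have proved Results~3 and~4 only for the optimized one. Viability is a
condition at $t\to\infty$. For a wrong $\xi$ of order one the exponent $\gamma$ is of order $G_0\Lambda_0$, so the
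selection, like the rejection of $k\propto1/t$ in~\cite{CMO}, is a matter of principle and not an observational
constraint. Finally, the initial singularity remains, and we have not studied inhomogeneous perturbations.

\appendix

\section{Global Behavior of Running Couplings}
\label{app}

The Einstein--Hilbert flow is~\cite{Reuter}
\begin{equation}
k\pa_kG=\eta_NG,\qquad k\pa_k\Lambda=k^2\big[\eta_N\lambda+g(A_1-\eta_NA_2)\big],\qquad
\eta_N=\frac{gB_1}{1-gB_2},
\label{flow}
\end{equation}
where, in the notation of~\cite{CMO},
\begin{align}
A_1&=\frac{5\Phi^1_2(-2\lambda)-4\Phi^1_2(0)}\pi, &
B_1&=\frac{5\Phi^1_1(-2\lambda)-18\Phi^2_2(-2\lambda)-4\Phi^1_1(0)-6\Phi^2_2(0)}{3\pi},\nonumber\\
A_2&=\frac{5\tilde\Phi^1_2(-2\lambda)}{2\pi}, &
B_2&=-\frac{5\tilde\Phi^1_1(-2\lambda)-18\tilde\Phi^2_2(-2\lambda)}{6\pi}.
\label{AB}
\end{align}
In this appendix $R(z)$ denotes the cutoff function. For $i=1,2$ the threshold functions are
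\begin{equation}
\Phi^j_i(v)=\int_0^\infty dz\,z^{i-1}\frac{R-zR'}{(z+R+v)^j},\qquad
\tilde\Phi^j_i(v)=\int_0^\infty dz\,z^{i-1}\frac{R}{(z+R+v)^j}.
\end{equation}
The phase portrait is well known from numerical work~\cite{RS02,CPR}. We need inequalities for a whole family of
trajectories, and we derive them analytically. All decimal coefficients in the polynomials below are exact.

\subsection{Optimized Cutoff}
\label{appopt}

For $R=(1-z)\Theta(1-z)$, with $P=7x^2-5x+9>0$,
\begin{equation}
A_1=\frac{5-4x}{2\pi x},\quad A_2=\frac5{12\pi x},\quad B_1=-\frac P{3\pi x^2},\quad B_2=\frac{6-5x}{12\pi x^2},\quad
\eta_N=-\frac{4yP}D .
\end{equation}
Substitution in~\eqref{flow} gives~\eqref{SD} and $k\pa_k(x,y)=(2/D)(X,Y)$, where
\begin{align}
X&=(1-x)D-2yS=x^2(1-x)-yC-2y^2(10x+97), & C&=14x^3-43x^2+47x-12,\nonumber\\
Y&=y(D-2yP)=y(x^2-yK), & K&=14x^2-15x+24 .
\label{XY}
\end{align}
The discriminants show that $C'>0$ and $K>19$ everywhere. While $D>0$, increasing $k$ means following the polynomial
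field $(X,Y)$ forward, and ``time'' below is the parameter of that field. We use the convex compact region
\begin{equation}
\mathcal T=\Big\{\,\tfrac12\le x\le1,\quad 0\le y\le h(x)\equiv0.027-0.2\,(x-0.7)^2\Big\}.
\end{equation}
In it $0.155<D\le1$, and its left edge has height $h(1/2)=0.019$.

\head{Step 1: Trajectories from the stationary line enter $\mathcal T$.}
The starting point has $0.3<x_0<0.466$, $y_0<y_s(0.3)<0.023$ and $X=(1-x_0)D>0$. The cubic
\begin{equation}
X(x,0.019)=-1.266x^3+1.817x^2-0.90022x+0.157966
\end{equation}
is decreasing, because its derivative has negative discriminant. It equals $0.017248$ at $x=0.3$ and $0.003856$ at
$x=1/2$. As $X$ is concave in $y$ and positive at $y=0$, it is positive on the rectangle
$\mathcal B=[0.3,0.5]\times[0,0.019]$. In the strip $0.3\le x\le0.5$, $y\ge0.019$, we have
\begin{equation}
Y\le y\big(\tfrac14-19y\big)<-0.002,\qquad \pa_yX=-C-4y(10x+97)<0,\qquad X<0.018,
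\label{strip}
\end{equation}
where we used $C\ge C(0.3)=-1.392$.

Suppose first that $y_0>0.019$. Then $x_0<1/3$, since $y_s(1/3)<0.019$. In the strip $X$ stays positive, because at a
zero its time derivative would be $Y\pa_yX>0$. By~\eqref{strip}, $y$ falls to $0.019$ in a time less than $2$, during
which $x$ grows by less than $0.036$. So in every case the trajectory gets into $\mathcal B$.

It cannot leave $\mathcal B$ through the top, where $Y<0$, or through the invariant axis $y=0$. Hence $x$ increases
strictly until it reaches $1/2$, at a point of $\mathcal T$. During all this $D$ stays positive. Indeed, at a zero of
$D$ we would have $Y=-2y^2P<0$, and the time derivative $(2x+5y)X-(6-5x)Y$ of $D$ would be positive.

\head{Step 2: Trajectories cannot leave $\mathcal T$.}
The lower edge lies on the invariant axis. On the left edge $X>0$ by Step~1, and on the right edge
$X=-6y-214y^2<0$ for $y>0$. On the upper edge put $x=(7+s)/10$ and $y=(27-2s^2)/1000$, with $-2\le s\le3$. Then
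$h'=-s/25$, and
\begin{align}
10^3X&=-129.696-28.384s+24.4s^2+0.314s^3-1.104s^4+0.02s^5,\nonumber\\
10^6Y&=(27-2s^2)(-59.72+127.58s+46.94s^2+0.92s^3+0.28s^4).
\end{align}
Therefore
\begin{align}
10^6(h'X-Y)&=1612.44+1743.18s-251.46s^2-745.68s^3+73.76s^4+46s^5-0.24s^6\nonumber\\
&=(2s^2-3s-5)^2(52.235+11.32s-0.06s^2)\nonumber\\
&\quad+(s-2.5)^2(22.325+7.46s)+(167.03375-41.87s).
\end{align}
The three brackets that are not squared are concave, and positive at $s=-2$ and $s=3$. So $h'X-Y>0$ on the whole edge,
and the field points strictly inward.

After entering $\mathcal T$, a trajectory thus has $0<\lambda<1/4$ forever. Together with Step~1 this proves the
inequality in~\eqref{F1}. Since $D$ is bounded above and away from zero, infinite time corresponds to $k\to\infty$.

\head{Step 3: Convergence to the fixed point.}
The only fixed point of $\mathcal T$ with $y=0$ is the Gaussian one, $(1,0)$. It is a saddle with eigenvalues $\pm1$,
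and its stable manifold lies on the axis $y=0$. The separatrix leaves it along $1-x=3y$, and so lies in $\mathcal T$.

A fixed point with $y>0$ has $y=x^2/K$ and
\begin{equation}
\chi(x)\equiv\frac{X(x,x^2/K)}{x^2}=1-x-\frac CK-2(10x+97)\Big(\frac xK\Big)^2=0 .
\end{equation}
On $[1/2,1]$ the ratio $x/K$ increases, since $K-xK'=24-14x^2>0$. There also $0<C\le6$ and $K'\le13$, so
$(C/K)'\ge-78/19^2>-1$. Hence $\chi'<0$. As $\chi(0.61)>0>\chi(0.62)$, there is exactly one such fixed point. It lies
inside $\mathcal T$, has $0.19<\lambda_*<0.195$, and is the UV fixed point. The Jacobian determinant there is
$-yKx^2\chi'>0$.

Furthermore, on $\mathcal T$ with $y>0$,
\begin{equation}
xy\Big[\pa_x\frac X{xy}+\pa_y\frac Y{xy}\Big]=-x(2x-1)-y(42x^2-58x+24)-\frac yx(12-194y)<0,
\end{equation}
since the quadratic has no real zero and $y\le0.027$. By Dulac's criterion there is no closed orbit. At the UV fixed
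point this expression is the trace of the Jacobian, so that point is a hyperbolic sink.

Now take the limit set of any trajectory in $\mathcal T$ with $y>0$. It is compact and invariant. It contains no point
of the axis with $x<1$, because the backward orbit of such a point leaves $\mathcal T$. It does not contain $(1,0)$
either. For if the limit set of an orbit off the stable manifold contains a hyperbolic saddle, it contains another point
of that manifold (the Butler--McGehee lemma~\cite{SW}). By the Poincar\'e--Bendixson theorem~\cite{Hartman}, a compact
limit set without fixed points is a closed orbit, which we have excluded. So the limit set contains the sink, and the
trajectory converges to it exponentially in $\ln k$. This completes the proof of~\eqref{F1}, and covers the separatrix
too.

\head{Step 4: The bounds~\eqref{F2}.}
Let $G_0\Lambda_0\le10^{-2}$. At $x=0.45$ we have $y_s<0.002$, and~\eqref{tau} exceeds $0.017$. Thus $x_0>0.45$ and
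$y_0<0.002$. On $[0.45,1]$ we have $0<Q'<12$ and $P\le11$.

For $0.45\le x\le0.5$ and $0<y\le0.004$, Eq.~\eqref{XY} gives $X>0.09$ and $0<Y\le0.001$. So $0<dy/dx<1/90$, and $y$
stays below $0.004$ until $x=1/2$. On this stretch $D>0.155$, and
\begin{equation}
0<\frac{dS}{dx}=Q'+10y+(10x+97)\frac{dy}{dx}<14 .
\end{equation}
Since $S$ vanishes at the start, $0<S<14(x-x_0)$ there.

In $\mathcal T$ we have $Q(x)>0>Q(x_0)$ and $x-x_0>0.034$. Therefore
\begin{equation}
0<S<12(x-x_0)+0.027\times107<97(x-x_0).
\end{equation}
Along the whole trajectory it follows that
\begin{equation}
0<\frac{k\pa_k\Lambda}{k^2(\lambda_0-\lambda)}=\frac{4yS}{D(x-x_0)}<\frac{388}{0.155}\,\frac g{12\pi}<67g,\qquad
0<-\eta_N<\frac{44}{0.155}\,\frac g{12\pi}<8g .
\end{equation}

\subsection{General Cutoff}
\label{appgen}

Let $R(z)$ be continuous, piecewise smooth, non-increasing and rapidly decaying, with $R(0)=1$ and $z+R\ge1$. The
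optimized cutoff and the exponential cutoff $z/(e^z-1)$ both qualify. By~\eqref{flow}, the condition $\pa_k\Lambda=0$ is
\begin{equation}
L(\lambda)\equiv A_1+\lambda B_1=g\,(A_1B_2+A_2B_1).
\label{L}
\end{equation}
Expanding the threshold functions gives $\pi L=\sum_{j\ge0}c_j(2\lambda)^j$, convergent for $|\lambda|<1/2$. With all
$\Phi$'s evaluated at zero,
\begin{equation}
c_0=\Phi^1_2>0,\qquad c_1=\Phi^2_2+\tfrac16\Phi^1_1>0,\qquad c_j=\tfrac56\Phi^j_1-(3j-5)\Phi^{j+1}_2\quad(j\ge2).
\end{equation}
Where $R>0$, the variable $\zeta=z/(z+R)$ increases from $0$ to $1$. It satisfies $d\zeta=(R-zR')\,dz/(z+R)^2$ and
$z+R=R/(1-\zeta)$, so
\begin{equation}
\Phi^j_1=\int_0^1(1-\zeta)^{j-2}R^{2-j}\,d\zeta,\qquad
\Phi^{j+1}_2=\int_0^1\zeta\,(1-\zeta)^{j-2}R^{2-j}\,d\zeta .
\end{equation}
For $j\ge3$, the factor $R^{2-j}$ is at least $1$ and is non-decreasing in $\zeta$. The first property gives
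$\Phi^j_1\ge1/(j-1)$. The mean of $\zeta$ with the weight $(1-\zeta)^{j-2}$ is $1/j$, so the second property and
Chebyshev's integral inequality give $\Phi^{j+1}_2\ge\Phi^j_1/j$. Hence
\begin{equation}
c_j\le-\Big(\frac{13}6-\frac5j\Big)\Phi^j_1\le-\frac1{2(j-1)},\qquad j\ge3 .
\end{equation}
Every non-constant term of $L/\lambda^2$ therefore has negative derivative on $(0,1/2)$. The function tends to
$+\infty$ as $\lambda\to0$, and to $-\infty$ as $\lambda\to1/2$ because the harmonic series diverges. So $L$ has exactly
one zero $\lambda_s$ in this interval, and the zero is simple.

Fix any $\bar\lambda\in(\lambda_s,1/2)$. By the implicit function theorem and compactness, for small $g$
Eq.~\eqref{L} has exactly one solution in $[0,\bar\lambda]$, namely $\lambda=\lambda_s+\mathcal O(g)$. Along it
$g\lambda$ increases with $g$. Among these weakly coupled end points, a small $G_0\Lambda_0$ thus selects exactly one,
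and $\xi^2=3/\lambda_s+\mathcal O(G_0\Lambda_0)$.

\end{document}
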